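\documentclass[oneside,english]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}

\title[Squares of conjugacy classes]{Covering results for conjugacy classes of symmetric groups via a greedy construction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short elementary proof of the theorem of Keller, Lifshitz, and Sheinfeld that, for large $n$, the square of a normal subset of $S_n$ of density at least $e^{-n^{2/5-\epsilon}}$ contains $A_n$. In fact, we show that if $\sigma\in S_n$ has at most $n/700$ cycles, then every even permutation is a product of two conjugates of $\sigma$. A linear bound with an unspecified constant was recently obtained by Keller, Lifshitz, Marmor, and Sheinfeld.

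The earlier proofs rely on character bounds and hypercontractivity. Ours builds the two factors directly, one cycle at a time, and uses nothing beyond the cycle decomposition and the sign of a permutation.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the problem of writing a given even permutation as a product of two permutations of a prescribed cycle type. We show that when the prescribed type has few cycles, a greedy procedure finds the two factors.

\subsection{Squares of normal subsets of symmetric groups}

A subset $A$ of a finite group $G$ is \emph{normal} if it is a union of conjugacy classes, and its \emph{density} is $|A|/|G|$. We write $\sigma^G$ for the conjugacy class of $\sigma$. Fixed points always count as cycles.

The first result on squares of classes in $S_n$ is Gleason's theorem that every even permutation is a product of two $n$-cycles (see~\cite[Proposition~4]{Hus}). Bertram~\cite{Ber} extended it to cycles of length at least $\lfloor 3n/4\rfloor$, for $n>4$. Larsen and Shalev proved that for large $n$, the equality $(\sigma^{S_n})^2=A_n$ holds whenever $\sigma$ has at most $n^{1/128}$ cycles~\cite{LS09}, and then raised this threshold to $n^{1/4-\epsilon}$~\cite{LS08}. The next improvement was the following theorem of Keller, Lifshitz, and Sheinfeld.

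\begin{thm}[{\cite[Theorems 1.3 and 1.4]{KLS}}]\label{thm:KLS}
Fix $\epsilon>0$, and let $n$ be sufficiently large in terms of $\epsilon$.
\begin{enumerate}
\item[(a)] If $\sigma\in S_n$ has at most $n^{2/5-\epsilon}$ cycles, then $(\sigma^{S_n})^2=A_n$.
\item[(b)] If $A\subseteq S_n$ is normal and has density at least $e^{-n^{2/5-\epsilon}}$, then $A^2\supseteq A_n$.
\end{enumerate}
\end{thm}

The proof in~\cite{KLS} uses the character bounds of~\cite{LS08,LT}, the estimates of Liebeck and Shalev~\cite{LiS} for the Witten zeta function, and the hypercontractive inequality of Keevash and Lifshitz~\cite{KL}. Recently, Keller, Lifshitz, Marmor, and Sheinfeld~\cite{KLMS} reached the linear range. They showed that for some $c>0$ and all large $n$, every $\sigma\in A_n$ with at most $cn$ cycles satisfies $(\sigma^{A_n})^2\supseteq A_n\setminus\{1\}$. Their proof uses the same tools, together with a theorem of Dona~\cite{Don} on products of large classes.

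\subsubsection{Our results}

We give a self-contained combinatorial proof of the next two theorems, which contain parts (a) and (b) of Theorem~\ref{thm:KLS}, respectively.

\begin{thm}\label{thm:cycles}
If $\sigma\in S_n$ has at most $n/700$ cycles, then $(\sigma^{S_n})^2=A_n$.
\end{thm}

\begin{thm}\label{thm:size}
Let $n$ be sufficiently large. If $A$ is a normal subset of $S_n$ of density at least $(n!)^{-1/1000}$, then $A^2\supseteq A_n$.
\end{thm}

As in~\cite{KLS,KLMS}, a version for $A_n$ follows by quoting a result of Larsen and Tiep~\cite{LT} on the classes of $S_n$ that split in $A_n$. This version contains~\cite[Theorem~1.5]{KLS}, and it is the only statement in the paper whose proof depends on an outside result.

\begin{thm}\label{thm:An}
Let $n$ be sufficiently large. If $A$ is a normal subset of $A_n$ of density at least $(n!)^{-1/1000}$, then $A^2\supseteq A_n\setminus\{1\}$.
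\end{thm}

The existence of a linear threshold is due to~\cite{KLMS}; our contribution is the proof, along with the explicit constant it gives. We have not optimized this constant. It cannot exceed $1/4$, since Bertram~\cite{Ber} also showed that the class of a cycle of length less than $\lfloor 3n/4\rfloor$ does not square to $A_n$. We do not address the separate results of~\cite{KLS} on arbitrary independent sets in Cayley graphs.

\subsection{Our methods: Merging paths and closing cycles}

Given $\tau\in A_n$, we look for a permutation $\beta$ such that both $\beta$ and $\alpha=\tau\beta$ have the cycle type of $\sigma$. We choose the values of $\beta$ one by one, so that at each moment $\alpha$ and $\beta$ are disjoint unions of directed paths and cycles.

\subsubsection*{Sketch of proof for Theorem~\ref{thm:cycles}}
We number the points so that $\tau$ moves each of them by at most $2$, and work from left to right. Two operations are available. The first \emph{merges} the paths inside an initial segment, without creating a cycle in either factor, until at most four paths remain. The second \emph{closes} some paths of one factor into a cycle, by linking them through a few unused points just beyond the segment. If these points are spaced three apart, the other factor gains no cycle and its paths barely change.

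To create a long cycle of length $\ell$ in both factors, we merge $\ell-12$ points into at most four paths, and then close these paths, first in $\beta$ and then in $\alpha$. Short cycles are made of unused points alone. Each closing leaves some stray paths behind, and the next long cycle absorbs them. The last cycle comes out right because $\tau$ is even.

\subsubsection*{Relation to earlier arguments}
Character-free constructions were known for two kinds of targets $\tau$. Larsen and Shalev~\cite[Proposition~6.1]{LS09} treated those with many fixed points compared to the number of cycles of $\sigma$, and Dona~\cite{Don} treated those with a large conjugacy class, through a sequence of seven reductions. Our treatment of the last cycle (Lemma~\ref{lem:complete}) is a form of Gleason's theorem, and we claim no novelty for it. Cancelling cycles of $\sigma$ against fixed points of $\tau$ is also standard; see~\cite[Section~2]{LT}. The idea of prescribing values of the factors that create short cycles at the price of leaving short paths appears in~\cite[proof of Lemma~6.1]{KLS} and in~\cite{KLMS}. There, hypercontractivity shows that the prescribed values extend to a factorization. Here, we construct the long cycles directly as well.

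\subsection*{Structure of the paper}
Section~\ref{sec:prelim} sets up the notation. Section~\ref{sec:extend} describes the merging and closing operations, and Section~\ref{sec:proof} uses them to prove the theorems.

\section{Preliminaries}\label{sec:prelim}

We compose maps from right to left, and write $[m]=\{1,\ldots,m\}$, with $[0]=\emptyset$.

\subsection{A normal form for the target}
Let $\tau\in A_n$ have $f$ fixed points. As $(\sigma^{S_n})^2$ is normal, we are free to replace $\tau$ by a conjugate. Number the fixed points first. Then give each remaining cycle an interval $\{a+1,a+2,\ldots\}$ of its own, which it ascends by odd offsets and descends by even offsets:
\[
a+1\to a+3\to a+5\to\cdots\to a+6\to a+4\to a+2\to a+1.
\]
Thus, we assume from now on that
\begin{equation}\label{eq:form}
\tau(x)=x \ \text{ for } x\le f,\qquad\text{and}\qquad |\tau(x)-x|\in\{1,2\}\ \text{ for } x>f.
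\end{equation}
Note that $\tau^{-1}$ satisfies~\eqref{eq:form} as well.

\subsection{Partial factorizations}
We view an injective map $\beta\colon D\to[n]$, where $D\subseteq[n]$, as the directed graph on $[n]$ with edges $x\to\beta(x)$. Its connected components are the \emph{cycles} and the \emph{paths} of $\beta$, where an isolated point counts as a path. The last points of the paths are the points outside $D$, and their first points are the points outside $\beta(D)$.

\begin{defn}
A \emph{partial factorization} of $\tau$ is a pair $(\alpha,\beta)$ of injective maps from a set $D\subseteq[n]$ to $[n]$, such that $\alpha=\tau\beta$. For $m\le n$, we say that it \emph{lives in} $[m]$ if $D$, $\alpha(D)$, and $\beta(D)$ are contained in $[m]$.
\end{defn}

If $(\alpha,\beta)$ lives in $[m]$, then $\alpha$ and $\beta$ have the same number of paths inside $[m]$, namely $m-|D|$. We \emph{extend} a partial factorization by extending $\beta$ injectively. Each new edge $x\to y$ of $\beta$ then gives the new edge $x\to\tau(y)$ of $\alpha$.

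\section{Extending partial factorizations}\label{sec:extend}

In this section we prove the three lemmas on which the construction rests. Throughout, $(\alpha,\beta)$ is a partial factorization of $\tau$, with domain $D$.

\subsection{Merging paths}

\begin{lem}\label{lem:merge}
Suppose that $(\alpha,\beta)$ lives in $[m]$. Then it has an extension living in $[m]$, in which each of $\alpha,\beta$ has no new cycles and has at most four paths inside $[m]$. If $m=n$, then `four' can be replaced by `two'.
\end{lem}

\begin{proof}
Suppose that there are $s\ge1$ paths inside $[m]$, and fix $x\in[m]\setminus D$. We may add to $\beta$ the edge $x\to y$ for any of the $s$ points $y\in[m]\setminus\beta(D)$. This creates a cycle in $\beta$ only if $y$ is the first point of the path of $\beta$ ending at $x$. It creates a cycle in $\alpha$ only if $\tau(y)$ is the first point of the path of $\alpha$ ending at $x$. Finally, by~\eqref{eq:form}, at most two points $y\in[m]$ have $\tau(y)\notin[m]$, and none do if $m=n$.

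Hence, if $s\ge5$, or if $m=n$ and $s\ge3$, some choice of $y$ creates no cycle and keeps the pair living in $[m]$. It reduces $s$ by one, and we repeat.
\end{proof}

\begin{lem}\label{lem:complete}
Suppose that $D\ne[n]$ and that $\alpha$ and $\beta$ have equally many cycles. Then $(\alpha,\beta)$ has an extension with domain $[n]$, in which each of $\alpha,\beta$ has exactly one new cycle.
\end{lem}

\begin{proof}
By Lemma~\ref{lem:merge}, we may assume that each of $\alpha,\beta$ has one or two paths. Join the paths of $\beta$ into a single cycle. Now $\beta$ and $\alpha=\tau\beta$ are permutations, and $\alpha$ has gained one or two cycles. Since $\tau$ is even, $\alpha$ and $\beta$ have the same sign, so their numbers of cycles have the same parity. Therefore, $\alpha$ has gained exactly one cycle.
\end{proof}

\subsection{Closing a cycle in one factor}

\begin{lem}\label{lem:close}
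Suppose that $(\alpha,\beta)$ lives in $[m]$, where $m\ge f$. Let $P_1,\ldots,P_s$ be distinct paths of $\beta$ inside $[m]$, with $p$ points in total (we allow $s=p=0$). Let $r\ge\max(s,1)$ be an integer with $m+3r+2\le n$. Then $(\alpha,\beta)$ has an extension living in $[m+3r+2]$, in which:
\begin{enumerate}
\item[(a)] $\beta$ has exactly one new cycle, of length $p+r$, and $\alpha$ has no new cycles;
\item[(b)] each path of $\alpha$ inside $[m]$ gains at most two points, all of them outside $[m]$.
\end{enumerate}
The same holds with the roles of $\alpha$ and $\beta$ exchanged.
\end{lem}

\begin{proof}
Let $U=\{m+3,m+6,\ldots,m+3r\}$. Add edges to $\beta$ that string the paths $P_1,\ldots,P_s$ and all the points of $U$ into one cycle, in which each $P_i$ is followed by a point of $U$. This cycle has length $p+r$. The domain and the image of $\beta$ are now contained in $[m]\cup U$, so by~\eqref{eq:form} the extension lives in $[m+3r+2]$.

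Since $m\ge f$, both $\tau$ and $\tau^{-1}$ move each point of $U$ by $1$ or $2$. Hence, $\tau(U)$ and $\tau^{-1}(U)$ are disjoint from $[m]\cup U$. As $\alpha=\tau\beta$, it follows that
\begin{equation}\label{eq:ends}
\text{no edge of $\alpha$ starts in $\tau(U)$, and no edge of $\alpha$ ends in $U$.}
\end{equation}
On the other hand, every new edge of $\beta$ starts or ends in $U$, so every new edge of $\alpha$ starts in $U$ or ends in $\tau(U)$. By~\eqref{eq:ends}, such an edge is the first or the last edge of a path, which proves~(a). Moreover, a new edge of $\alpha$ that starts in $[m]$ must end in $\tau(U)$, where its path stops. Likewise, a new edge that ends in $[m]$ must start in $U$, where its path begins. This proves~(b).

For the last assertion, apply the same argument to the partial factorization $(\beta,\alpha)$ of $\tau^{-1}$.
\end{proof}

\section{Proof of Theorems~\ref{thm:cycles}, \ref{thm:size}, and~\ref{thm:An}}\label{sec:proof}

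In this section we first construct the factorization required by Theorem~\ref{thm:cycles}. The other two theorems then follow from the fact that a dense set contains a permutation with few cycles.

\subsection{Proving Theorem~\ref{thm:cycles}}

\begin{proof}[Proof of Theorem~\ref{thm:cycles}]
Let $\ell_1,\ldots,\ell_k$ be the cycle lengths of $\sigma$, where $k\le n/700$. Clearly, $(\sigma^{S_n})^2\subseteq A_n$. For the converse, let $\tau\in A_n$ satisfy~\eqref{eq:form}. It suffices to find $\alpha,\beta\in\sigma^{S_n}$ with $\alpha=\tau\beta$, since then $\tau=\alpha\beta^{-1}$ and $\beta^{-1}\in\sigma^{S_n}$.

\medskip\noindent\emph{Step 1: Ordering the cycle lengths.}
Call a length $\ell$ \emph{short} if $\ell<100$ and \emph{long} otherwise, and put $c(\ell)=\lfloor(\ell-100)/600\rfloor$. Then $c(\ell)=-1$ for short $\ell$, and $c(\ell)\ge0$ for long $\ell$. Since
\[
\sum_{i=1}^k c(\ell_i)>\sum_{i=1}^k\frac{\ell_i-700}{600}=\frac{n-700k}{600}\ge0,
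\]
the sum of $c(\ell_i)$ over the long terms exceeds the number of short terms. We may therefore order the lengths so that $\ell_k$ is long, and each long $\ell_i$ is immediately preceded by at most $c(\ell_i)$ consecutive short terms.

For $0\le i\le k$, let $q_i$ be the number of consecutive short terms at the end of the list $\ell_1,\ldots,\ell_i$, and set
\[
t_i=\ell_1+\cdots+\ell_i,\qquad m_i=t_i+80+600q_i.
\]
If $\ell_i$ is short then $q_i=q_{i-1}+1$, and if $\ell_i$ is long then $600q_{i-1}\le\ell_i-100$. Thus,
\begin{equation}\label{eq:room}
m_i=m_{i-1}+\ell_i+600\ \text{ for short }\ell_i,\qquad
m_{i-1}\le t_i-20\ \text{ for long }\ell_i.
\end{equation}
In particular, $m_0<m_1<\cdots<m_{k-1}<t_k=n$.

For $0\le i<k$, we call a partial factorization \emph{$i$-good} if it lives in $[m_i]$ and each of $\alpha,\beta$ has exactly $i$ cycles, of lengths $\ell_1,\ldots,\ell_i$. In the next three steps we construct a $(k-1)$-good pair.

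\medskip\noindent\emph{Step 2: Using the fixed points of $\tau$.}
Let $j\in\{0,\ldots,k-1\}$ be the largest index with $t_j\le f$. Take $\alpha=\beta$ to be any permutation of $[t_j]$ with cycle lengths $\ell_1,\ldots,\ell_j$. As $\tau$ fixes $[t_j]$ pointwise, this is a $j$-good partial factorization.

Now let $j<i<k$, so that $t_i>f$, and suppose that $(\alpha,\beta)$ is $(i-1)$-good. We extend it to an $i$-good pair, by Step~3 if $\ell_i$ is short and by Step~4 if it is long. In both steps all the points used lie in $[m_i]\subseteq[n]$, so there is room to apply Lemma~\ref{lem:close}.

\medskip\noindent\emph{Step 3: Adding a short cycle.}
Let $m=m_{i-1}+\ell_i$, and note that $m\ge t_i>f$. Apply Lemma~\ref{lem:close} with $s=0$ and $r=\ell_i$, first to $\beta$, and then to $\alpha$ with $m+3\ell_i+2$ in place of $m$. Each factor gains exactly one cycle, of length $\ell_i$. The resulting pair lives in $[m+6\ell_i+4]$. Since $6\ell_i+4\le600$, it is $i$-good by~\eqref{eq:room}.

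\medskip\noindent\emph{Step 4: Adding a long cycle.}
By~\eqref{eq:room}, the pair lives in $[t_i-12]$. Apply Lemma~\ref{lem:merge} with $m=t_i-12$. The cycles of each factor still cover $t_{i-1}$ points, so in each factor the other $\ell_i-12$ points of $[t_i-12]$ now form $s\le4$ paths.

Apply Lemma~\ref{lem:close} to these $s$ paths of $\beta$, with $m=t_i$ and $r=12$. Then $\beta$ gains one cycle, of length $\ell_i$, while $\alpha$ gains none, and the pair lives in $[t_i+38]$. By part~(b) of the lemma, the $s$ paths of $\alpha$ have grown into $s$ distinct paths, whose total number of points $p$ satisfies
\[
\ell_i-12\le p\le\ell_i-12+2s\le\ell_i-4.
\]
Hence, $r=\ell_i-p$ satisfies $s\le4\le r\le12$. Apply Lemma~\ref{lem:close} to these paths of $\alpha$, with this $r$ and with $m=t_i+38$. Now $\alpha$ gains one cycle, of length $\ell_i$, while $\beta$ gains none. The resulting pair lives in $[t_i+76]\subseteq[m_i]$, so it is $i$-good.

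\medskip\noindent\emph{Step 5: Adding the last cycle.}
We have obtained a $(k-1)$-good pair, and its domain is not $[n]$ since $m_{k-1}<n$. Lemma~\ref{lem:complete} extends it to permutations $\alpha,\beta$ with $\alpha=\tau\beta$, each having exactly one more cycle. That cycle has length $n-t_{k-1}=\ell_k$, and so $\alpha,\beta\in\sigma^{S_n}$.
\end{proof}

\subsection{Proving Theorems~\ref{thm:size} and~\ref{thm:An}}

We use the following standard estimate.

\begin{lem}\label{lem:few}
For all sufficiently large $n$, every subset of $S_n$ of density at least $\frac12(n!)^{-1/1000}$ contains a permutation with at most $n/700$ cycles.
\end{lem}

\begin{proof}
Write $C(\sigma)$ for the number of cycles of $\sigma$. A permutation of $[n]$ arises from a permutation of $[n-1]$ either by making $n$ a fixed point or by inserting it after one of the other $n-1$ points. By induction, $\sum_{\sigma\in S_n}x^{C(\sigma)}=x(x+1)\cdots(x+n-1)$. Taking $x=n$, we see that the average of $n^{C(\sigma)}$ over $S_n$ is $\binom{2n-1}{n}<4^n$. By Markov's inequality, the permutations with more than $n/700$ cycles have density less than $4^nn^{-n/700}$. For large $n$, this is at most $\frac12n^{-n/1000}\le\frac12(n!)^{-1/1000}$.
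\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:size}]
By Lemma~\ref{lem:few}, $A$ contains a permutation $\sigma$ with at most $n/700$ cycles. As $A$ is normal, Theorem~\ref{thm:cycles} gives $A^2\supseteq(\sigma^{S_n})^2=A_n$.
\end{proof}

Theorem~\ref{thm:KLS} now follows, since for all large $n$ we have $n^{2/5-\epsilon}\le n/700$ and $e^{-n^{2/5-\epsilon}}\ge e^{-n}\ge(n!)^{-1/1000}$.

\begin{proof}[Proof of Theorem~\ref{thm:An}]
The density of $A$ in $S_n$ is at least $\frac12(n!)^{-1/1000}$, so by Lemma~\ref{lem:few}, $A$ contains a permutation $\sigma$ with at most $n/700$ cycles. If $\sigma^{A_n}=\sigma^{S_n}$, we apply Theorem~\ref{thm:cycles}. Otherwise, we apply~\cite[Theorem~3]{LT}, by which, for all sufficiently large $n$, every $\sigma\in A_n$ with $\sigma^{A_n}\ne\sigma^{S_n}$ satisfies $(\sigma^{A_n})^2\supseteq A_n\setminus\{1\}$.
\end{proof}

\begin{thebibliography}{10}

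\bibitem{Ber}
E.~Bertram, \emph{Even permutations as a product of two conjugate cycles}, J. Combin. Theory Ser.~A \textbf{12} (1972), 368--380.

\bibitem{Don}
D.~Dona, \emph{Products of three conjugacy classes in the alternating group}, arXiv:2505.06012, 2025.

\bibitem{Hus}
D.~H.~Husemoller, \emph{Ramified coverings of Riemann surfaces}, Duke Math. J. \textbf{29} (1962), 167--174.

\bibitem{KL}
P.~Keevash and N.~Lifshitz, \emph{Sharp hypercontractivity for symmetric groups and its applications}, arXiv:2307.15030, 2023.

\bibitem{KLMS}
N.~Keller, N.~Lifshitz, A.~Marmor, and O.~Sheinfeld, \emph{The robust Thompson's conjecture for alternating groups}, arXiv:2609.31453, 2026.

\bibitem{KLS}
N.~Keller, N.~Lifshitz, and O.~Sheinfeld, \emph{Improved covering results for conjugacy classes of symmetric groups via hypercontractivity}, Forum Math. Sigma \textbf{12} (2024). Numbering refers to the arXiv version of October 2023.

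\bibitem{LS08}
M.~Larsen and A.~Shalev, \emph{Characters of symmetric groups: sharp bounds and applications}, Invent. Math. \textbf{174} (2008), 645--687.

\bibitem{LS09}
M.~Larsen and A.~Shalev, \emph{Word maps and Waring type problems}, J. Amer. Math. Soc. \textbf{22} (2009), 437--466.

\bibitem{LT}
M.~Larsen and P.~H.~Tiep, \emph{Squares of conjugacy classes in alternating groups}, arXiv:2305.04806, 2023.

\bibitem{LiS}
M.~W.~Liebeck and A.~Shalev, \emph{Fuchsian groups, coverings of Riemann surfaces, subgroup growth, random quotients and random walks}, J. Algebra \textbf{276} (2004), 552--601.

\end{thebibliography}

\end{document}
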